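\documentclass[12pt,leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\C}{\mathbb C}
\newcommand{\I}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fS}{\mathfrak S}
\newcommand{\bw}{\mathbf w}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title[Degrees of equations of coincident root loci]
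{On the Degrees of Equations Defining Coincident Root Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{
{\bf Abstract.}
The binary $d$-ics whose roots have multiplicities prescribed by a
partition with $n$ parts form a projective variety. We prove that its
ideal is $(d+n-1)$-regular, and also $(8n+11)5^n$-regular regardless
of $d$. The first bound is attained by the discriminant and is
asymptotically exact for almost all partitions. The exponential growth
of the second cannot be avoided: some of these varieties need equations
of degree $2^n$, even set-theoretically.}

\section{Introduction}
Fix a partition $\lambda=(\lambda_1,\dots,\lambda_n)$ of $d$. The
complex binary forms of the shape
$L_1^{\lambda_1}\cdots L_n^{\lambda_n}$, with the $L_i$ linear, make up
an $n$-dimensional variety $X=X_\lambda\subseteq\P^d$, called a
coincident root (CR) locus. We ask in which degrees its ideal $I_X$
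is generated.

The search for equations of $X$ began with Cayley \cite{Cayley}. The
main theorem of Chipalkatti \cite{Ch1} expresses each graded piece
$(I_X)_m$ as the zeroth cohomology of an explicit complex of
$SL_2$--representations. It does not say how large $m$ must be for
these pieces to generate the ideal. Moreover, the complex has one more
cohomology group, which involves the unknown spaces $H^1(\I_X(m))$ and
$H^1(\O_X(m))$. Sharp results have since been found for partitions with
two parts \cite{AC1,AC2} and with equal parts \cite{RSWY}; section
\ref{comments} compares them with what is done here.

We treat both questions for an arbitrary partition. Write
$C_n=(8n+11)5^n$. Our main result (Theorems \ref{thm.d} and
\ref{thm.n}) is that
\begin{equation}\label{main.van}
H^i(\P^d,\I_X(m))=0\quad\text{for $i\ge1$ and
$m\ge\min\{d-2,\;C_n-1\}$,}
\end{equation}
and that the Castelnuovo regularity satisfies
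\begin{equation}\label{main.reg}
\reg\I_X\le\min\{d+n-1,\;C_n\}.
\end{equation}
In particular, $I_X$ is generated in degrees which are bounded in terms
of $n$ alone, however large the multiplicities may be.

Section \ref{computations} examines the sharpness of these bounds.
The discriminant attains both $d-2$ and $d+n-1$. For almost all
partitions of $d$, the regularity and the top degree of a minimal
generator are both $d+O(\sqrt d\log d)$. For
$\lambda=(2,4,\dots,2^n)$ they are exactly $2^n$. Thus the largest
regularity of an $n$-dimensional CR locus is finite and grows
exponentially with $n$. We do not determine the base of the
exponential, which lies between $2$ and $5$.

We work over $\C$. Unions of subvarieties carry the reduced structure,
and a sheaf is called \emph{acyclic} if it has no higher cohomology.

\section{Preliminaries}
\subsection{Regularity}\label{sub.reg}
The sheaf $\I_X$ is $m$-regular if $H^i(\I_X(m-i))=0$ for all $i\ge1$,
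and $\reg\I_X$ is the least such $m$. In that case $I_X$ is generated
in degrees $\le m$ (see \cite{Mum}). For $m\ge0$ it is enough to test
$i\le n+1$, since for larger $i$ the group equals
$H^i(\O_{\P^d}(m-i))=0$.

\subsection{The chart of monic forms}
The polynomials $\prod_{v=1}^d(t-z_v)$ form an affine chart of $\P^d$,
with coordinate ring $\Lambda=\C[z_1,\dots,z_d]^{\fS_d}$. Forms of
degree $m$ on $\P^d$ correspond to the subspace
$\Lambda_{(m)}\subseteq\Lambda$ of polynomials having degree $\le m$ in
each $z_v$. For $\phi\in\Lambda$, let $\bar\phi\in\C[x_1,\dots,x_n]$ be
its value at the point in which $x_i$ is repeated $\lambda_i$ times.
The $\bar\phi$ form the coordinate ring $A$ of $X$ on this chart. Put
\[ A_{(m)}=\{g\in A:\deg_{x_i}g\le m\lambda_i\text{ for all }i\}. \]
Pulling back sections along the finite morphism
\[ f_\lambda:(\P^1)^n\lra\P^d,\qquad
(L_1,\dots,L_n)\longmapsto\prod L_i^{\lambda_i}, \]
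we see that $H^0(\O_X(m))\subseteq A_{(m)}$. For a polynomial $h(t)$,
write $p(h)=\sum_vh(z_v)$. These elements generate $\Lambda$, and
$\overline{p(h)}=\sum_i\lambda_ih(x_i)$.

\subsection{Complexes with homology}
The following device is familiar from \cite{GLP}.
\begin{Lemma}\label{chase}
Let $\dots\to K_1\to K_0\to0$ be a bounded complex of coherent sheaves,
with homology sheaves $\cH_j$.
\begin{enumerate}
\item[(a)] If the $K_j$ for $j\ge1$ and all the $\cH_j$ are acyclic,
then so is $K_0$.
\item[(b)] If $H^j(K_j)=H^{j+1}(\cH_j)=0$ for all $j\ge1$, then
$H^0(K_0)\to H^0(\cH_0)$ is surjective.
\end{enumerate}
\end{Lemma}
\begin{proof}
The cycles and boundaries fit into exact sequences
\[ 0\to Z_{j+1}\to K_{j+1}\to B_j\to0,\qquad
   0\to B_j\to Z_j\to\cH_j\to0. \]
Descending induction on $j$ shows in case (a) that $B_j$ and $Z_j$ are
acyclic, and in case (b) that $H^{j+1}(B_j)=0$. Now take $j=0$.
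\end{proof}

\section{The ideal of the CR locus}\label{ideal}
The preimage of $X$ in $(\P^1)^d$ is a union of intersections of
diagonals. We prove a vanishing theorem for all such unions by deleting
diagonals inductively. This adapts the approximation method of Derksen
and Sidman \cite{DS}; complexes of a similar kind occur in \cite{De}.

\subsection{The deletion complex}
Let $U$ be a vector space of dimension $\rho$, let $\E$ be a finite set
of linear hyperplanes in $U$, and let $U'$ be an affine space. A
\emph{flat} is an intersection of members of $\E$, with $U$ itself
allowed. Call $Z\subseteq U\times U'$ \emph{admissible} for $\E$ if it
is a finite (possibly empty) union of products $W\times W'$, where $W$
is a flat and $W'$ is an irreducible closed subvariety of $U'$. Grade
$\C[U\times U']$ by the degree in $U$, and let $\fm$ be the ideal of
$0\times U'$.

Let $\ell_e$ be an equation of $e\in\E$. For $J\subseteq\E$, put
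$\ell_J=\prod_{e\in J}\ell_e$ and $D_J=\{\ell_J=0\}$. Let $Z_J$ be the
union of those components of $Z$ which do not lie in $D_J$. Then $Z_J$
is admissible for $\E\setminus J$, and
\begin{equation}\label{deletion}
I(Z\cup D_J)=\ell_J\,I(Z_J).
\end{equation}
For $B\subseteq\E$ define a complex $K=K(Z,B)$ by
\[ K_j=\bigoplus_{J\subseteq B,\;|J|=j}I(Z\cup D_J), \]
the differential being the alternating sum of the inclusions. Thus
$K_0=I(Z)$. For $e\in B\setminus J$, multiplication by $\ell_e$ sends
the summand $J$ into the summand $J\cup\{e\}$. With the usual Koszul
signs, these maps form a homotopy between $\ell_e$ and zero. Hence
\emph{the homology of $K$ is annihilated by each $\ell_e$, $e\in B$}.

\begin{Lemma}\label{affine}
Let $Z$ be admissible, and let $w>|\E|-\rho$. Then
$H^i_\fm(I(Z))_w=0$ for all $i$. If the $\ell_e$ $(e\in B)$ form a
basis of $U^*$, then $K(Z,B)$ is exact in degree $w$.
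\end{Lemma}
\begin{proof}
We use induction on $|\E|+\rho$. The case $\rho=0$ is trivial. If all
the hyperplanes contain a common line, write $U=U_1\times\C$, with
$\xi$ the coordinate along that line. Then $Z=Z_1\times\C$ and
\[ H^i_\fm(I(Z))=H^{i-1}_{\fm_1}(I(Z_1))\otimes\xi^{-1}\C[\xi^{-1}], \]
which lives in degrees $\le|\E|-(\rho-1)-1$.

Otherwise a basis $B$ exists; fix any one. By (\ref{deletion}) and the
induction hypothesis, the $K_j$ with $j\ge1$ have no local cohomology
in degree $w$. The homology of $K$ is annihilated by $\fm$. Therefore
the two spectral sequences for the local hypercohomology of $K$ give
\[ H^i_\fm(I(Z))_w\cong H_{-i}(K)_w\quad\text{for all $i$.} \]
The right side is zero for $i>0$. The left side is zero for $i\le0$,
because $I(Z)$ is torsion-free and $\fm\neq0$. So both always vanish.
\end{proof}

\subsection{Unions of diagonals}
Let $\Gamma$ be a simple graph on $\{1,\dots,d\}$. An edge $e=\{u,v\}$
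defines the diagonal $D_e=\{z_u=z_v\}$ in $P=(\P^1)^d$. A flat of
$\Gamma$ is an intersection of such diagonals, or $P$ itself.

\begin{Proposition}\label{graph}
If $Z\subseteq P$ is a union of flats of $\Gamma$ and
$m_v\ge\deg_\Gamma(v)-1$ for each vertex $v$, then
$\I_Z(m_1,\dots,m_d)$ is acyclic.
\end{Proposition}
\begin{proof}
We use induction on the number of edges. Let $\Gamma_1,\dots,\Gamma_c$
be the connected components, where $\Gamma_a$ has $d_a$ vertices and
$\gamma_a$ edges. Choose a spanning tree $B_a$ of each, and let
$B=\bigcup B_a$. Form the complex of sheaves $K=K(Z,B)$ on $P$ as
above. We verify the hypotheses of Lemma \ref{chase}(a) for
$K(m_1,\dots,m_d)$.

The summand $J$ of $K$ is $\I_{Z_J}(-D_J)$, and $Z_J$ is a union of
flats of $\Gamma\setminus J$. Twisting by $-D_J$ lowers $m_v$ by
exactly the amount by which deleting $J$ lowers $\deg(v)$. Hence the
terms with $J\ne\emptyset$ are acyclic by induction.

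The homology sheaves of $K$ are modules on
$C=\bigcap_{e\in B}D_e\cong(\P^1)^c$. The group $(SL_2)^c$ acts on $P$,
its $a$-th factor moving the coordinates in $\Gamma_a$. It preserves
all flats and is transitive on $C$. So the homology sheaves are
homogeneous bundles on $C$. They are filtered by line bundles, one for
each torus weight in the fibre at the origin.

To find these weights, write
$\C^d=\prod_a(U_a\times\C)$, where $U_a\subseteq\C^{d_a}$ is the
subspace with coordinate sum zero and $\C$ is the diagonal line. On
this chart $K$ is pulled back from a $\mathbb Z^c$-graded complex $K'$
on $\prod U_a$, and the fibre in question is the homology of $K'$. A
class of multidegree $(w_1,\dots,w_c)$ contributes the line bundle
$\O_C(-2w_1,\dots,-2w_c)$, since a linear form on $U_a$ has the weight
of the cotangent line of the $a$-th factor. Filtering $K'$ by
$|J\setminus B_a|$, we obtain as quotients sums of shifts of complexes
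$K(Z\cup D_{J'},B_a)$ with $J'\subseteq B\setminus B_a$. Lemma
\ref{affine} applies to these with $U=U_a$, and gives
$w_a\le\gamma_a-d_a+1$. After twisting, our line bundle therefore has
degree
\[ \sum_{v\in\Gamma_a}m_v-2w_a\ \ge\ (2\gamma_a-d_a)-2(\gamma_a-d_a+1)
=d_a-2\ \ge\ -1 \]
on the $a$-th factor, so it is acyclic. This argument also covers the
graph without edges, where $K=K_0$.
\end{proof}

\begin{Theorem}\label{thm.d}
Let $X\subseteq\P^d$ be a CR locus, or any union of CR loci, of
dimension $n$. Then $\I_X(m)$ is acyclic for $m\ge d-2$, and $\I_X$ is
$(d+n-1)$-regular.
\end{Theorem}
\begin{proof}
Let $q:P\to P/\fS_d=\P^d$ be the quotient map and $Z$ the reduced
preimage of $X$. It is a union of flats of the complete graph, whose
vertices have degree $d-1$. The sheaf $\I_X=(q_*\I_Z)^{\fS_d}$ is a
direct summand of $q_*\I_Z$, and $q^*\O(m)=\O(m,\dots,m)$. Now apply
Proposition \ref{graph} and \S\ref{sub.reg}.
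\end{proof}

\section{A bound independent of the multiplicities}\label{uniform}
The aim of this section is the following result.
\begin{Theorem}\label{thm.n}
If $\lambda$ has $n$ parts, then $\I_{X_\lambda}$ is $C_n$-regular,
where $C_n=(8n+11)5^n$. In particular, $\I_{X_\lambda}(m)$ is acyclic
for $m\ge C_n-1$.
\end{Theorem}
We shall lift a function on $X$ to $\P^d$ in $n$ steps. The $k$-th step
matches its Taylor expansion, up to an order $r_k$, along the locus
with at most $k$ distinct roots. The orders are defined by
\begin{equation}\label{orders}
r_n=1,\qquad r_{k-1}=4r_k+2b_k,\qquad\text{where }
b_k=\sum_{j=1}^{n-k+1}\binom nj.
\end{equation}
Thus $r_{k-1}\le4^{1-k}r_0$, and
\begin{equation}\label{r0}
4^n\le r_0=4^n+2\sum_{j=1}^n\binom nj\frac{4^{n-j+1}-1}{3}
\le\frac83\,5^n.
\end{equation}

\subsection{Expansions along the strata}
Fix $1\le k\le n$, and abbreviate $r=r_k$, $R=r_{k-1}$. Let
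$\pi=(T_1,\dots,T_k)$ range over the ordered partitions of
$\{1,\dots,n\}$ into $k$ nonempty blocks. To $\pi$ we attach the mass
vector $\mu=\mu(\pi)$ and the coordinates
\[ \mu_j=\sum_{i\in T_j}\lambda_i,\qquad
y_j=\frac1{\mu_j}\sum_{i\in T_j}\lambda_ix_i,\qquad
\epsilon_i=x_i-y_j\quad(i\in T_j). \]
Then $\C[x]=\C[y]\otimes E_\pi$, where $E_\pi$ is the subalgebra
generated by the $\epsilon_i$. It is $\mathbb N^k$-graded by the
degrees in the separate blocks. With $E=\prod_\pi E_\pi$, we regard
$\C[x]$ as diagonally embedded in $\prod_\pi\C[x]=\C[y]\otimes E$. The
group $\fS_k$ acts on this ring by reordering the blocks, and fixes
$\C[x]$.

For $1\le j\le k$ and $s\ge0$, let $q_{j,s}\in E$ have $\pi$-component
$\sum_{i\in T_j}\lambda_i\epsilon_i^s$. These elements generate an
$\mathbb N^k$-graded subalgebra $Q\subseteq E$. Let $Q_w$ be its part
of total degree $w$. Taylor's formula gives
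$\overline{p(h)}=\sum_{j,s}h^{(s)}(y_j)\,q_{j,s}/s!$, hence
\[ A\subseteq(\C[y]\otimes Q)^{\fS_k}. \]
The ring $Q_0$ consists of all functions of $\mu(\pi)$, so its
idempotents split $Q$ as $\bigoplus_\mu Q^\mu$. A block has at most
$n-k+1$ elements, so $\mu_j$ takes at most $b_k$ values. Consequently
\emph{each element of $Q_0$ is a polynomial in
$q_{1,0},\dots,q_{k,0}$ of degree $<b_k$ in each of them}.

Let $\tau:A\to\C[y]\otimes(Q/Q_{\ge r})$ be the truncation
homomorphism. Writing $\Delta(y)=\prod_{j<l}(y_j-y_l)$, consider the
following ideal of its target:
\[ M=\bigoplus_{w<r}\Delta(y)^{R-w}\,\C[y]\otimes Q_w. \]

\begin{Proposition}\label{interp}
Let $\xi\in M^{\fS_k}$ have total degree $\le N$ in $y$ and
$\epsilon$. Then $\xi=\tau(\bar\phi)$ for some $\phi\in\Lambda$ of
total degree $\le N$.
\end{Proposition}
\begin{proof}
Step 1. Introduce new variables $u_1,\dots,u_k$, and put
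$\eta_j=y_j-u_j$. In the ring
$\C[u,\Delta(u)^{-1}]\otimes\C[\eta]\otimes E$, call the total degree
in $\eta$ and $\epsilon$ the \emph{order}. The sign $\equiv$ will mean
congruence modulo terms of order $\ge r$. Let $\tilde q_{j,s}$ have
$\pi$-component $\sum_{i\in T_j}\lambda_i(x_i-u_j)^s$. It has order
$s$, and
\[ \tilde q_{j,0}=q_{j,0},\qquad \eta_j=\tilde q_{j,1}/q_{j,0},\qquad
q_{j,s}=\sum_l\binom sl(-\eta_j)^{s-l}\,\tilde q_{j,l}. \]
Let $\xi'=\xi/(k!\prod_jq_{j,0})\in M$. The part of order $l$ of
$\Delta(u+\eta)^{R-w}$ is divisible by $\Delta(u)^{R-w-l}$. Hence
$\xi'$ is congruent to a linear combination, with coefficients in
$\Delta(u)^{R-r}\C[u]$, of monomials in the $\tilde q_{j,s}$ in which
each $\tilde q_{j,0}$ has exponent $<b_k$.

\smallskip\noindent
Step 2. We use Hermite's interpolation formula. Let
$G(t)=\prod_j(t-u_j)$, and
\[ h_{j,s,a}(t)=\operatorname*{Res}_{\zeta=u_j}\,
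\frac{(\zeta-u_j)^s}{G(\zeta)^{a+1}}\cdot
\frac{G(\zeta)-G(t)}{\zeta-t}\,d\zeta. \]
This is zero for $a<s$. Otherwise it is the coefficient of
$(\zeta-u_j)^{a-s}$ in a polynomial multiple of
$\prod_{l\ne j}(\zeta-u_l)^{-a-1}$. Therefore
\begin{equation}\label{poles}
\prod_{l\ne j}(u_j-u_l)^{2a+1-s}\cdot h_{j,s,a}\in\C[u,t].
\end{equation}
Summing a geometric series, we find
\[ \sum_{a<r}h_{j,s,a}G^a=\operatorname*{Res}_{\zeta=u_j}\,
\frac{(\zeta-u_j)^s}{\zeta-t}
\Big(1-\frac{G(t)^r}{G(\zeta)^r}\Big)d\zeta. \]
By Cauchy's formula, this polynomial equals $(t-u_j)^s$ modulo
$(t-u_j)^r$, and is divisible by $(t-u_l)^r$ for $l\ne j$. Thus
\[ \tilde q_{j,s}\equiv\sum_{s\le a<r}\overline{p(h_{j,s,a}G^a)}, \]
and the $a$-th summand has order $\ge a$.

Substitute these sums into the monomials of Step 1 and expand,
discarding each product in which the indices $a$ add up to $r$ or more.
In a remaining product, only the factors with first index $j$ or $l$
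can have a pole along $u_j=u_l$. By (\ref{poles}), such a factor
contributes at most $2a$ to the pole if $s\ge1$, and at most $2a+1$ if
$s=0$. There are fewer than $2b_k$ factors of the latter kind, so the
pole has multiplicity at most $2r+2b_k$. Since $(R-r)-(2r+2b_k)=r$, we
have constructed
\[ \psi\in\Delta(u)^r\,\C[u]\otimes\Lambda\quad\text{with}\quad
\bar\psi\equiv\xi'. \]

\smallskip\noindent
Step 3. Eliminate the $u_j$ by putting
$\phi=\sum_{v_1,\dots,v_k}\psi(z_{v_1},\dots,z_{v_k};z)\in\Lambda$.
Then
\[ \bar\phi=\sum_{i_1,\dots,i_k}\lambda_{i_1}\cdots\lambda_{i_k}\,
\bar\psi(x_{i_1},\dots,x_{i_k};x). \]
Fix $\pi$ and calculate modulo $(\epsilon)^r$. A term having two
indices in the same block vanishes, because of the factor
$\Delta(u)^r$. For any other term there is a unique reordering
$\pi'=(T'_1,\dots,T'_k)$ of $\pi$ with $i_j\in T'_j$. In the
$\pi'$-component, the substitution $u_j=x_{i_j}$ sends $\eta_j$ to
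$-\epsilon_{i_j}$. So this term is
$\lambda_{i_1}\cdots\lambda_{i_k}\xi'_{\pi'}$ modulo $(\epsilon)^r$.
The terms belonging to $\pi'$ add up to $\xi_{\pi'}/k!$, which equals
$\xi_\pi/k!$ by invariance. Hence $\tau(\bar\phi)=\xi$. Finally, the
map $\phi\mapsto\tau(\bar\phi)$ preserves total degree, so we may drop
the homogeneous parts of $\phi$ of degree $>N$.
\end{proof}

\subsection{The cohomology of $\O_X$}
We regard sections of $\O_X$ as functions on $(\P^1)^n$. Let $\fp_\pi$
be the ideal sheaf of the subvariety $Y_\pi\cong(\P^1)^k$ on which the
points in each block coincide. Define ideals $\F_k\subseteq\O_X$ by
$\F_0=\O_X$ and
\[ \F_k=\{g:g\in\fp_\pi^{\,r_k}\text{ for all $\pi$ with $k$ blocks}\}. \]
They need not be nested. Note that $\F_n=0$. On the chart, $\F_k$
corresponds to the ideal $F_k=\ker\tau$ of $A$.

If $\pi^+$ is obtained from $\pi$ by merging $T_j$ and $T_l$, then on
the chart $\fp_\pi=(\epsilon)$ and $\fp_{\pi^+}=(\epsilon,y_j-y_l)$.
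Hence for $g\in A$,
\begin{equation}\label{merge}
\tau(g)\in M\iff g\in\fp_\pi^{\,r}+\fp_{\pi^+}^{\,R}
\ \text{ for all pairs $(\pi,\pi^+)$.}
\end{equation}
In particular $\tau(F_{k-1})\subseteq M$.

\begin{Proposition}\label{OX}
The sheaf $\O_X(m)$ is acyclic for $m\ge r_0$.
\end{Proposition}
\begin{proof}
Fix $k$. For $0\le w\le r$, let $\G_w\subseteq\O_X$ be the ideal of
sections which satisfy the right side of (\ref{merge}) and lie in every
$\fp_\pi^{\,w}$. These ideals are $SL_2$--stable, with
$\F_{k-1}\subseteq\G_0$ and $\G_r=\F_k$. For $w<r$, taking leading
terms gives an equivariant embedding
\[ \G_w/\G_{w+1}\ \subseteq\
\bigoplus_\pi f_{\lambda*}(\fp_\pi^{\,w}/\fp_\pi^{\,w+1})
=\bigoplus_\pi\bigoplus_{|\bw|=w}
(E_\pi)_\bw\otimes f_{\mu(\pi)*}\,\omega^\bw. \]
Here $\omega^\bw=\O(-2w_1,\dots,-2w_k)$ on $(\P^1)^k$. We have used the
fact that the conormal bundle of $Y_\pi$ is the sum over $j$ of the
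cotangent bundle of the $j$-th factor, tensored with the span of the
$x_i-x_{i'}$ for $i,i'\in T_j$. The sheaf on the right contains
\[ \mathcal B=\bigoplus_\mu\bigoplus_{|\bw|=w}
Q^\mu_\bw\otimes f_{\mu*}\big(\omega^\bw(-(R-w)\Delta)\big), \]
where $\Delta$ now denotes the union of the diagonals in $(\P^1)^k$.

By (\ref{merge}) and Proposition \ref{interp}, the subsheaves
$\G_w/\G_{w+1}$ and $\mathcal B^{\fS_k}$ agree on the chart. Both are
$SL_2$--stable, so they agree everywhere. The line bundles occurring in
$\mathcal B(m)$ have degree
\[ m\mu_j-2w_j-(k-1)(R-w)\ \ge\ m-kR\ \ge\ m-r_0\ \ge\ 0 \]
on the $j$-th factor. So $\mathcal B(m)$ is acyclic, and so is its
direct summand $(\G_w/\G_{w+1})(m)$.

It follows that $H^i(\F_k(m))\to H^i(\G_0(m))$ is surjective for
$i\ge1$. Hence the image of $H^i(\F_{k-1}(m))$ in $H^i(\O_X(m))$ is
contained in that of $H^i(\F_k(m))$. Since $\F_0=\O_X$ and $\F_n=0$,
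the proposition follows.
\end{proof}

\subsection{Lifting sections}
The next lemma absorbs all the dependence on the size of the
multiplicities. The idea of taking symmetric powers of a Jacobian map
comes from \cite{RSWY}, where it is applied to equal parts.

\begin{Lemma}\label{mult}
Let $\mu_1,\dots,\mu_k$ be positive integers with sum $d$. On
$(\P^1)^k$, write $\cL=f_\mu^*\O_{\P^d}(1)=\O(\mu_1,\dots,\mu_k)$ and
$\O(c)=\O(c,\dots,c)$. If $m\ge3k$ and $c\ge k$, then the
multiplication map
\[ H^0(\O_{\P^d}(m))\otimes H^0(\O(c))\lra H^0(\cL^m(c)) \]
is surjective.
\end{Lemma}
\begin{proof}
For $F=\prod L_j^{\mu_j}$ and any binary $d$-ic $\Phi$, the Jacobian
determinant factors as
\[ \Jac(\Phi,F)=\varphi(\Phi)\prod_jL_j^{\mu_j-1},\qquad
\varphi(\Phi)=\sum_j\mu_j\Jac(\Phi,L_j)\prod_{l\ne j}L_l. \]
It vanishes exactly when $\Phi$ is a scalar multiple of $F$. Since
$\varphi$ is linear in each $L_j$, its transpose gives an exact
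sequence of vector bundles
\[ 0\lra\cN\lra W'\otimes\O(-1)\lra W\otimes\O\lra\cL\lra0. \]
Here $W=H^0(\O_{\P^d}(1))$, and $W'$ is dual to the space of binary
forms of degree $d+k-2$. Take the $m$-th symmetric power of the middle
map, and twist by $\O(c)$. That map has constant rank, so the terms and
the homology of the resulting complex are
\[ K_i=\wedge^iW'\otimes\Sym^{m-i}W\otimes\O(c-i),\qquad
\cH_i=\wedge^i\cN\otimes\cL^{m-i}(c). \]
As $c\ge k$, we have $H^i(K_i)=0$ for $i\ge1$. By Lemma \ref{chase}(b),
it remains to show that $H^{i+1}(\cH_i)=0$ for $1\le i<k$.

Let $\cM=\ker(W\otimes\O\to\cL)$. Then $\wedge^i\cN$ has a right Koszul
resolution whose $j$-th term is
$\wedge^{i-j}W'\otimes\Sym^j\cM\otimes\O(j-i)$, for $0\le j\le i$. The
bundle $\Sym^j\cM$ is a summand of $\cM^{\otimes j}$. The resolution
\[ \dots\to\wedge^3W\otimes\cL^{-2}\to\wedge^2W\otimes\cL^{-1}
\to\cM\to0 \]
shows that $\cM^{\otimes j}$ has a left resolution whose $h$-th term is
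a sum of copies of $\cL^{-j-h}$. So it is enough that
\[ H^{i+1-j+h}\big(\cL^{m-i-j-h}(c-i+j)\big)=0
\quad\text{for $0\le j\le i$ and $h\ge0$.} \]
If $h\ge k$, this holds for dimension reasons. If $h<k$, then
$i+j+h<3k$, and the line bundle has nonnegative degree on each factor.
\end{proof}

\begin{Proposition}\label{lift}
If $m\ge3n$, then every $g\in A_{(m)}$ equals $\bar\phi$ for some
$\phi\in\Lambda_{(m+3r_0)}$.
\end{Proposition}
\begin{proof}
We claim that if $m\ge3n$ and $g\in A_{(m)}\cap F_{k-1}$, then there is
a $\phi\in\Lambda_{(m+k^2R)}$ with $g-\bar\phi\in F_k$. The difference
then lies in $A_{(m+k^2R)}$, so the claim can be applied successively
for $k=1,\dots,n$. This proves the proposition, because $F_n=0$ and
\[ \sum_{k=1}^nk^2r_{k-1}\le r_0\sum_{k\ge1}k^2\,4^{1-k}
=\frac{80}{27}\,r_0<3r_0. \]

To prove the claim, let $M(m)\subseteq M$ consist of those elements
whose $\pi$-component has degree at most $m\mu_j+k+(k-1)R$ in $y_j$,
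for all $\pi$ and $j$. Then $\tau(g)\in M(m)$. Moreover,
\begin{equation}\label{span}
M(m)\ \text{ is spanned by the }\ \tau(\bar\theta)\,\xi,
\ \text{ with }\theta\in\Lambda_{(m)},\ \xi\in M(0).
\end{equation}
Indeed, these products lie in $M(m)$. Conversely, take a nonzero
element of $M(m)$, and let $w$ be the lowest $\epsilon$-degree
occurring in it. Its part of degree $w$ is a sum of terms
$\Delta^{R-w}\alpha(y)\,v$, with $v\in Q^\mu_w$ and
$\deg_{y_j}\alpha\le m\mu_j+c$, where $c=k+(k-1)w$. By Lemma
\ref{mult}, we can write $\alpha=\sum(f_\mu^*\theta)\,\beta$ with
$\theta\in\Lambda_{(m)}$ and $\deg_{y_j}\beta\le c$. Now
$\Delta^{R-w}\beta v\in M(0)$, and
$\sum\tau(\bar\theta)\Delta^{R-w}\beta v$ differs from the given term
only in $\epsilon$-degrees $>w$. Descending induction on $w$ gives
(\ref{span}).

Write $\tau(g)=\sum_a\tau(\bar\theta_a)\xi_a$ accordingly. After
averaging over $\fS_k$, we may assume that each $\xi_a$ is invariant.
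Its total degree is at most $k^2+k(k-1)R+r\le k^2R$, since $R\ge4r+2k$.
By Proposition \ref{interp}, $\xi_a=\tau(\bar\phi_a)$ with
$\phi_a\in\Lambda_{(k^2R)}$. Take $\phi=\sum_a\theta_a\phi_a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.n}]
Put $c=3r_0$. Let $\ell$ be the linear form on $\P^d$ which evaluates a
binary form at a given point of $\P^1$. For $m\ge3n$, every element of
$\ell^cH^0(\O_X(m))$ is the restriction of a form on $\P^d$. This is
Proposition \ref{lift} for the point at infinity, and it follows for
the other points by $SL_2$--equivariance.

Choose $n+1$ distinct points. The corresponding forms
$\ell_0,\dots,\ell_n$ have no common zero on $X$, so the Koszul complex
\[ 0\to\O_X(m-(n+1)c)\to\dots\to\O_X(m-c)^{n+1}\to\O_X(m)\to0 \]
on their $c$-th powers is exact. If $m\ge(3n+4)r_0$, its terms are
acyclic by Proposition \ref{OX}. Then
$H^0(\O_X(m))=\sum_j\ell_j^c\,H^0(\O_X(m-c))$, and $m-c\ge3n$.
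Therefore $H^1(\I_X(m))=0$.

For $i\ge2$ and $m\ge r_0$, we have
$H^i(\I_X(m))=H^{i-1}(\O_X(m))=0$. By \S\ref{sub.reg}, the sheaf $\I_X$
is $((3n+4)r_0+1)$-regular. This number is at most $C_n$ by (\ref{r0}).
\end{proof}

The same construction bounds the embedding dimension of the affine
variety.
\begin{Corollary}\label{powersums}
The algebra $A$ is generated by the weighted power sums
$\sum_i\lambda_ix_i^s$ with $s<3\cdot5^n$.
\end{Corollary}
\begin{proof}
Let $A'$ be the subalgebra generated by those with $s\le r_0$. It
contains $\bar\phi$ whenever $\phi$ has total degree $\le r_0$. For
each $\mu$, the forms $\sum_j\mu_jy_j^s$ $(1\le s\le k)$ have no
nontrivial common zero, by the Vandermonde determinant. So they are a
regular sequence, and $\C[y]$ is generated as a module over them in
degrees $\le\binom k2$. The induction used for (\ref{span}) now shows
that $M$ is generated over $A'$ in total degrees at most
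$\binom k2(R+1)+r\le k^2R\le r_0$. Averaging and applying Proposition
\ref{interp} as before, we get $F_{k-1}\subseteq A'+F_k$ for each $k$.
Hence $A=A'$.
\end{proof}

\section{Some Computations}\label{computations}
Assume $\lambda\ne(1^d)$, and let $\delta(\lambda)$ be the least $m$
such that forms of degree $\le m$ define $X_\lambda$ as a set. The top
degree of a minimal generator of $I_X$ lies between $\delta(\lambda)$
and $\reg\I_X$.

\subsection{A lower bound}
Let $\lambda'$ consist of the parts of $\lambda$ which exceed $1$. Let
$\sigma(\lambda)$ be the number of distinct subset sums of $\lambda'$,
including the empty sum.

\begin{Theorem}\label{lower}
We have $\delta(\lambda)\ge\sigma(\lambda)$.
\end{Theorem}
\begin{proof}
Let $d'=|\lambda'|$ and $e=d-d'$, and fix distinct nonzero numbers
$c_1,\dots,c_e$. Suppose that $\phi\in\Lambda_{(m)}$ vanishes on $X$,
where $m<\sigma(\lambda)$. The symmetric polynomial
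$\psi=\phi(z_1,\dots,z_{d'},c_1,\dots,c_e)$ vanishes at all points with
multiplicity pattern $\lambda'$. These points form a cone, so each
homogeneous part $\psi_w$ vanishes there too.

Evaluate $\psi_w$ at the point with $s$ coordinates equal to $1$ and
the rest $0$. The $j$-th elementary symmetric function takes the value
$\binom sj$ there, so the result is a polynomial in $s$ of degree
$\le w$. It vanishes at each subset sum of $\lambda'$. If $w\le m$, it
must therefore vanish identically, and in particular at $s=1$. Since
$\psi(z,0,\dots,0)$ has degree $\le m$, it is zero. Thus $\phi$ vanishes
on every form $t^{d'-1}(t-z)\prod_j(t-c_j)$. For general $z$, this form
has more than $e$ simple roots and does not lie in $X$.
\end{proof}

For $\lambda=(3\,2)$, $(3\,3)$ and $(3\,2\,2)$ we get $\sigma=4,3$ and
$6$. These are exactly the degrees of the generators computed in
\cite{Ch1}.

\subsection{Exact values}
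For $\lambda=(2\,1^{d-2})$ we have $\I_X=\O(2-2d)$. Its regularity is
$2d-2=d+n-1$, and $H^d(\I_X(d-3))\ne0$. So both bounds in Theorem
\ref{thm.d} are attained for every $d\ge2$.

For the next family we use \cite[Theorem 1.1]{RSWY}: if $a,b\ge2$, then
the ideal of $X_{(a^b)}$ is generated in degree $b+1$ and has a linear
resolution. This variety is the image of the closed immersion
$\iota:\P^b\to\P^{ab}$, $G\mapsto G^a$.

\begin{Corollary}\label{exact}
Let $\nu$ be a partition of $b\ge2$ with $n$ parts, having each of
$0,\dots,b$ as a subset sum. Let $\lambda=(a\nu_1,\dots,a\nu_n)$, where
$a\ge2$ and $a(b-n)\ge b-2$. Then $\delta(\lambda)=\reg\I_X=b+1$. In
particular, both equal $2^n$ for $\lambda=(2,4,\dots,2^n)$, $n\ge2$.
\end{Corollary}
\begin{proof}
In the exact sequence
\[ 0\lra\I_{X_{(a^b)}}\lra\I_{X_\lambda}\lra\iota_*\I_{X_\nu}\lra0, \]
the first sheaf is $(b+1)$-regular. So is the last, by Theorem
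\ref{thm.d}: we have $a(b+1-i)\ge b-2$ for $i\le n+1$, and larger $i$
are treated as in \S\ref{sub.reg}. On the other hand,
$\sigma(\lambda)=b+1$.
\end{proof}

\subsection{A typical partition}
We say that a property holds for almost all partitions of $d$ if the
proportion of exceptions tends to $0$ as $d\to\infty$.

\begin{Corollary}\label{typical}
For almost all partitions $\lambda$ of $d$,
\[ d-n-1\le\delta(\lambda)\le\reg\I_X\le d+n-1,
\qquad n\le\sqrt d\log d. \]
\end{Corollary}
\begin{proof}
By Erd\H os and Lehner \cite{EL}, the number of parts and the largest
part are at most $\sqrt d\log d$ for almost all $\lambda$. Let $P(d)$
be the number of partitions of $d$. For $2\le j\le d^{1/4}$, call $j$
\emph{frequent} if the parts equal to $j$ add up to at least $d^{1/3}$.
This happens for $P(d-j\lceil d^{1/3}/j\rceil)$ partitions. By the
Hardy--Ramanujan formula
$P(d)\sim e^{\pi\sqrt{2d/3}}/(4\sqrt3\,d)$, that number is
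$(1-o(1))P(d)$, uniformly in $j$. So for almost all $\lambda$, the
values $2$ and $3$ are frequent, and so are at least half of the values
of $j$.

For such a $\lambda$ and large $d$, start with one $3$ and all the
$2$'s. If their total is $s$, then $s\ge d^{1/3}$ and each of
$2,\dots,s-2$ is a subset sum. This property persists (with the new
total) when we adjoin a part of size $\le s-3$. We can therefore adjoin
all the remaining parts of $\lambda'$ of size $\le d^{1/4}$. The total
is then at least $d^{7/12}/3$, so we can adjoin the rest as well. Hence
$\sigma(\lambda)\ge|\lambda'|-1\ge d-n-1$. Now apply Theorems
\ref{thm.d} and \ref{lower}.
\end{proof}

\section{Comments and Conjectures}\label{comments}
Write $\lambda=(1^{e_1}2^{e_2}\cdots)$. Let $\mathcal D$ be the
quotient of the structure sheaf of the normalisation $\prod_r\P^{e_r}$
by $\O_X$, and let $V$ be the space of binary linear forms. For
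$m\ge0$ in the range (\ref{main.van}), both $H^1(\I_X(m))$ and
$H^1(\O_X(m))$ vanish. The extra cohomology group in the main theorem
of \cite{Ch1} then reduces to $H^0(\mathcal D(m))$, and there is an
exact sequence
\begin{multline*}
0\lra(I_X)_m\lra\Sym^m(\Sym^dV^*)\\
\lra\bigotimes_r\Sym^{mr}(\Sym^{e_r}V^*)\lra H^0(\mathcal D(m))\lra0.
\end{multline*}
In the examples of \cite{Ch1}, the necessary vanishing is read off from
a resolution found by machine.

Weyman \cite{We} showed that $I_X$ is generated in degrees $\le4$ for
hook partitions whose long part is at least $\lfloor d/2\rfloor+2$.
Abdesselam and Chipalkatti \cite{AC1,AC2} proved the conjecture of
\cite{Ch1} that $\I_X$ is $4$-regular for two unequal parts and
$3$-regular for two equal parts. Raicu, Sam, Weyman and Yang
\cite{RSWY} found the whole resolution for equal parts. Within those
families, these results are more precise than (\ref{main.reg}). For
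arbitrary $\lambda$, set-theoretic equations are given in \cite{Ch2},
and Lee and Sturmfels \cite{LS} tabulate the degrees of the generators
for $d\le7$. We know of no earlier bound for arbitrary $\lambda$ which
is either linear in $d$ or independent of $d$.

Brookner, Corwin, Etingof and Sam \cite{BCES} proved that the affine
algebra $A$ is generated by a number of power sums depending only on
$n$. Spink and Tseng \cite{ST} obtained a bound of roughly $(n!)^n$,
allowing complex weights, and conjectured that $2^n-1$ suffices.
Corollary \ref{powersums} lowers their bound to a single exponential
for integer partitions. Their conjecture, together with Theorem
\ref{lower}, suggests the following sharp form of Theorem \ref{thm.n}.

\begin{Conjecture}\rm
The sheaf $\I_{X_\lambda}$ is $\prod_r(e_r+1)$-regular, and hence
$2^n$-regular.
\end{Conjecture}

This holds for two parts and for equal parts by the results just
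quoted, and for the partitions in Corollary \ref{exact}. By Theorem
\ref{thm.d} it also holds whenever $d+n-1\le\prod_r(e_r+1)$. That
includes the discriminant and, by the proof of Corollary \ref{typical},
almost all partitions of $d$. We have not proved it in general.

\end{document}
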